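# Pyragas control with periodic gains: a complete stabilisability criterion and spectrum assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber proved that extended time-delayed feedback with a periodic gain stabilises a generic periodic orbit. His theorem needs a small filter parameter ε, measurement of the full state, and controllability by a single impulse. We give a necessary and sufficient condition for stabilisability by state feedback for every ε ∈ (0,1], including Pyragas' original law ε = 1. For controllable orbits in dimension at least two that satisfy this condition, all Floquet multipliers outside any disc of radius greater than 1−ε can be assigned to any accuracy, subject only to the known constraints at the multiplier 1. In particular, Pyragas' law achieves every exponential decay rate. Generically, the same holds with one input and two outputs, or two inputs and one output. It fails on an open set of systems with one input and one output.

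## 1. Setting and previous results

Consider a smooth system
$$\dot x=f(t,x,u),\qquad y=h(x),\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ y\in\mathbb R^p,$$
which is autonomous or $T$-periodic in $t$. Let $x_*$ be a $T$-periodic solution for $u=0$. Extended time-delayed feedback [2] is the law
$$u(t)=K(t)[\tilde y(t)-y(t)],\qquad \tilde y(t)=R\,\tilde y(t-T)+\varepsilon\,y(t-T),\tag{1}$$
where $\varepsilon\in(0,1]$ and $R=1-\varepsilon$. The case $\varepsilon=1$ is Pyragas' law [1]. A *gain* is a real, bounded, measurable, $T$-periodic matrix function $K$.

Put $A=\partial_xf$, $B=\partial_uf$ and $C=\partial_xh$, evaluated along $x_*$. The linearised period map acts on $\mathbb R^n\times C([0,T];\mathbb R^p)$ by
$$\mathcal U(x_0,w)=(x(T),\,Rw+\varepsilon Cx),\qquad \dot x=Ax+BK(w-Cx),\quad x(0)=x_0 .$$
This allows $\tilde y$ to jump at multiples of $T$. Jumps are multiplied by $R$ in each period, so they do not affect the spectrum in $|\lambda|>R$.

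The *multipliers* are the eigenvalues of $\mathcal U$ with $|\lambda|>R$, counted with algebraic multiplicity. A gain is *stabilising* if there is no multiplier with $|\lambda|\ge1$, except possibly a simple multiplier $1$.

Let $\Phi(t,s)$ be the transition matrix of $\dot x=Ax$, and set
$$M=\Phi(T,0),\qquad g=\dim\ker(I-M),\qquad \hat B(t)=\Phi(T,t)B(t),\qquad \hat C(t)=C(t)\Phi(t,T).$$
The reachable space $W$ is the smallest $M$-invariant subspace containing the ranges of $\hat B(t)$ for $0<t<T$. The orbit is *controllable* if $W=\mathbb R^n$. This is the usual notion for periodic systems [4].

### Previous results

To my knowledge, the best general existence result for (1) is the following.

> **Theorem (Sieber [3]).** Let the system be autonomous, with $m=1$, $y=x$ and $x_*$ nonconstant. Suppose the matrix pair $(M,B(0))$ is controllable. Then there is a row $K_0$ such that the gain equal to $K_0/\delta$ on $[0,\delta]$ and to $0$ on $(\delta,T)$ is stabilising for all sufficiently small $\varepsilon$ and $\delta$.

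This does not cover Pyragas' law. The convergence it provides is also slow, because $1-\varepsilon$ belongs to the spectrum.

Two obstructions that hold for all gains are known.

* If $g=0$ and $M$ has an odd number of eigenvalues in $(1,\infty)$, stabilisation is impossible (Nakajima [5], Nakajima and Ueda [6]).
* Pyragas control preserves the geometric multiplicity of the multiplier 1 (de Wolff and Schneider [7]).

The first obstruction does not apply to autonomous orbits [8], where it becomes a restriction on the gain [9].

Act-and-wait schemes [10, 11] switch the feedback off for whole periods, so their gains are not $T$-periodic; see also [12]. Zhang and Fridman [13] use that device for output stabilisation of time-invariant linear systems, with a feedback that is not of the difference form (1). These results do not decide when (1) can stabilise an orbit.

## 2. New results

Suppose $g\le1$. A finite list $\Lambda$ of complex numbers is *admissible* if:

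* it is invariant under conjugation;
* it contains $1$ exactly $g$ times;
* when $g=0$, its number of entries in $(1,\infty)$ has the same parity as the number of eigenvalues of $M$ there.

These constraints hold for the multipliers of every gain, by (3) below.

We say that *the spectrum is assignable* if the following holds. For every $\varepsilon\in(0,1]$, $r\in(R,1)$, $\eta>0$ and admissible $\Lambda\subset\{|\lambda|>r\}$, there is a $C^\infty$ gain whose multipliers in $\{|\lambda|\ge r\}$ can be paired bijectively with the entries of $\Lambda$, at distances less than $\eta$.

**Theorem 1 (spectrum assignment).** *Let $y=x$ and $n\ge2$. If the orbit is controllable and $g\le1$, the spectrum is assignable.*

For example, take any controllable hyperbolic periodic orbit of an autonomous system, and any $r>0$. With $\varepsilon=1$ and $\Lambda=\{1\}$, Theorem 1 puts all nontrivial multipliers in $|\lambda|<r$.

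For the next result, let $d=\dim W$ and $M_c=M|_W$. Let $M_u$ be the map induced by $M$ on $\mathbb R^n/W$, and put $g_c=\dim\ker(I-M_c)$. An empty determinant equals 1.

**Theorem 2 (complete criterion).** *Let $y=x$ and fix $\varepsilon\in(0,1]$. A stabilising gain exists if and only if one of the following holds.*

*(a) $g_c=1$, and all eigenvalues of $M_u$ have modulus less than 1.*

*(b) $\det(I-M_c)>0$, and all eigenvalues of $M_u$ have modulus less than 1, except possibly an algebraically simple eigenvalue 1. If $d=1$, we also require $M_c>-\exp\big(2(2-\varepsilon)/\varepsilon\big)$.*

*The gain can then be chosen $C^\infty$.*

Thus a controllable nonconstant orbit of an autonomous system is stabilisable exactly when $g=1$. For a controllable orbit with $g=0$ and $n\ge2$, the odd-number limitation is the only obstruction. The constant for $d=1$ is the known bound for the scalar characteristic equation [14]; we include a proof.

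**Theorem 3 (output feedback).** *Consider $\dot x=f_0(x)+b(x)u$, $y=h(x)$, with a nonconstant periodic orbit satisfying $g=1$.*

*(a) If $m,p\ge1$ and $m+p\ge3$, the spectrum is assignable for an open dense set of pairs $(b,h)$ in the $C^\infty$ compact-open topology.*

*(b) Let $m=p=1$ and $n\ge3$. There are a field $f_0$ with a hyperbolic periodic orbit and a nonempty open set of pairs $(b,h)$ for which every gain and every $\varepsilon$ leave a real multiplier greater than 1.*

Proposition 10 gives an explicit rank condition for (a). Finally, under Sieber's own hypotheses, one explicit gain works for all $\varepsilon$ at once.

**Theorem 4.** *Assume the hypotheses of Sieber's theorem. Let $k$ be a row such that $M(I-B(0)k)$ is nilpotent. For every sufficiently large $c$ there is $\delta_0>0$ such that his impulse gain with $K_0=ck$ is stabilising for all $\delta\in(0,\delta_0)$ and all $\varepsilon\in(0,1]$.*

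The gains may be large, and those in Theorems 1–3 may oscillate rapidly. No bound on their size is claimed.

**Method.** The delay enters the eigenvalue problem through one complex parameter $\mu$ multiplying the gain. We design the monodromy matrix as a holomorphic function of $\mu$. Several ingredients are borrowed:

* impulsive gains [3, 4];
* Lie saturation [15];
* the use of brackets to generate powers of a parameter, from ensemble control [16];
* the idea of Heymann's lemma [17];
* interpolation by zero-free functions, from strong stabilisation [18].

## 3. The characteristic function

Let $P(\mu)$ be the monodromy matrix of $\dot x=(A-\mu BKC)x$. For $R|z|<1$, define
$$\mu(z)=\frac{1-z}{1-Rz},\qquad D(z)=\det\big(I-zP(\mu(z))\big).$$
The following lemma is standard (compare [3]). We include the argument because we need multiplicities.

**Lemma 5.** *The spectrum of $\mathcal U$ in $|\lambda|>R$ consists of isolated eigenvalues. They are the reciprocals of the zeros of $D$, with the same multiplicities.*

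*Proof.* Write the solution in the definition of $\mathcal U$ as $x=\Psi x_0+\mathcal Vw$, where $\mathcal V$ is a Volterra operator. The lower right block of $I-z\mathcal U$ is $(1-Rz)I-z\varepsilon C\mathcal V$, which is invertible for $R|z|<1$.

To compute its Schur complement, solve $(1-Rz)w=z\varepsilon Cx$ for given $x_0$. This gives $w-Cx=-\mu(z)Cx$, so $x(T)=P(\mu(z))x_0$. Hence $I-z\mathcal U$ equals $\operatorname{diag}(I-zP(\mu(z)),I)$ up to holomorphic invertible factors on both sides. Such factors preserve characteristic values and their algebraic multiplicities [19]. The zeros are isolated because $D(0)=1$. ∎

Substituting $\hat x=\Phi(T,t)x$ gives $P(\mu)=G_K(\mu)M$, where $G_K(\mu)$ is the value at time $T$ of the solution of
$$\dot G=-\mu\,\hat BK\hat C\,G,\qquad G(0)=I.\tag{2}$$
This matrix preserves (the complexification of) $W$ and induces the identity on the quotient. Therefore
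$$D(z)=D_c(z)\det(I-zM_u),\qquad D_c(z)=\det\big(I-zP(\mu(z))|_W\big).$$
The function $D_c$ is real on the real axis. Since $\mu(1)=0$, it satisfies
$$D_c(0)=1,\qquad D_c(1)=\det(I-M_c),\qquad \operatorname{ord}_{z=1}D_c\ge g_c.\tag{3}$$
The same statements hold for $D$, $M$ and $g$. In particular, every gain leaves a multiplier 1 if $g=1$. Admissibility asks that this multiplier be simple.

**Nonlinear stability.** If $g=0$, a stabilising gain makes $x_*$ locally exponentially stable, by linearised stability for the $C^1$ period map.

For a nonconstant autonomous orbit, the phase shifts of $x_*$ form a curve of fixed points of the period map. For a stabilising gain, its tangent spans the spectral subspace of the multiplier 1. Use coordinates $(s,e)$, with $s$ along this curve and $e$ in the complementary spectral subspace. Near the origin the map is
$$(s,e)\mapsto\big(s+O(\|e\|),\ \mathcal Ue+o(1)\|e\|\big).$$
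Suppose the nontrivial spectrum lies in $|\lambda|<r<1$. In an adapted norm, the iterates of small initial data satisfy $\|e_j\|\le r^j\|e_0\|$, and $s_j$ converges geometrically. So the orbit is exponentially orbitally stable with asymptotic phase.

If $y=x$, $K$ is smooth and $T$ is the minimal period, the controller can be made autonomous, as in [3]. Replace $K(t)$ by $K(\vartheta(x))$, where $\vartheta$ is a smooth map to $\mathbb R/T\mathbb Z$, defined near the orbit, with $\vartheta(x_*(t))=t$. The linearisation is unchanged.

## 4. Transformations realisable in an instant

Fix $\varepsilon$ and $r\in(R,1)$, and let $\Delta=\{|z|\le1/r\}$. Let $\mathcal A$ be the real Banach algebra, with the supremum norm, of functions that are continuous on $\Delta$, holomorphic inside, and real on the real axis.

We regard $\mu$ as an element of $\mathcal A$. Its only zero is the simple zero at the interior point $z=1$. It maps $\Delta$ conformally onto a closed disc with real centre. Hence real polynomials in $\mu$ are dense in $\mathcal A$.

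For $0\le t<t'\le T$, let $\mathcal R(t,t')$ be the closure in $\mathcal A^{n\times n}$ of
$$\{G_K(\mu):K\in C_c^\infty((t,t'))\}.$$
Each such $K$ extends to a smooth periodic gain. For $0<t<T$, put
$$\mathcal G_t=\bigcap_{t<t'\le T}\mathcal R(t,t'),\qquad \mathfrak L_t=\{X\in\mathcal A^{n\times n}:e^{sX}\in\mathcal G_t\text{ for all }s\in\mathbb R\}.$$

**Lemma 6.**

*(a) If $t_1\le\dots\le t_q<t'$ and $G_j\in\mathcal G_{t_j}$, then $G_q\cdots G_1\in\mathcal R(t_1,t')$. In particular, $\mathcal G_t$ is closed under products.*

*(b) If $Y_\nu\in\mathcal G_t$ and $\nu(Y_\nu-I)\to X$ as the integer $\nu\to\infty$, then $e^X\in\mathcal G_t$.*

*(c) $\mathfrak L_t$ is a closed real Lie algebra. It contains $\mu\hat B(t)K_0\hat C(t)$ for every real $m\times p$ matrix $K_0$.*

*Proof.* (a) Approximate $G_q$ using a gain compactly supported in $(t_q,t')$. This support starts strictly after $t_q\ge t_{q-1}$. So $G_{q-1}$ can be approximated using a gain supported after $t_{q-1}$ and before that support. Continue downwards and add the gains. By (2), their matrices multiply in the required order.

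(b) We have $Y_\nu^\nu\to e^X$, and $\mathcal G_t$ is closed.

(c) The set $\mathfrak L_t$ is closed and invariant under real scaling. For $X,Y\in\mathfrak L_t$, apply (b) to
$$e^{X/\nu}e^{Y/\nu}\qquad\text{and}\qquad e^{X/\sqrt\nu}e^{Y/\sqrt\nu}e^{-X/\sqrt\nu}e^{-Y/\sqrt\nu}.$$
Doing the same for real multiples of $X$ and $Y$ shows that $X+Y$ and $[X,Y]$ lie in $\mathfrak L_t$.

Finally, take $\varphi\in C_c^\infty((0,1))$ with integral 1, and let $K(\tau)=-s\delta^{-1}\varphi((\tau-t)/\delta)K_0$. Rescaling time in (2) shows that $G_K\to\exp(s\mu\hat B(t)K_0\hat C(t))$ uniformly on $\Delta$ as $\delta\to0$. ∎

**Lemma 7.** *Let $v$ be a real column and $\ell,k$ real rows with $\ell v=1$ and $kv=0$. If $\mu v\ell\in\mathfrak L_t$ and $\mu^Nvk\in\mathfrak L_t$, then $a\,vk\in\mathfrak L_t$ for all $a\in\mu^N\mathcal A$.*

*Proof.* We have $[\mu v\ell,\mu^jvk]=\mu^{j+1}vk$. Use induction, linearity and the density of polynomials in $\mu$. ∎

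Call a real vector $v\neq0$ *free at time $t$* if, for some $N\ge1$, we have $a\,vk\in\mathfrak L_t$ for all $a\in\mu^N\mathcal A$ and all real rows $k$ with $kv=0$. Since $\mathfrak L_t$ is a linear space and $(vk)^2=0$, freeness implies
$$I+vk\in\mathcal G_t\quad\text{for every row $k$ with entries in $\mu^N\mathcal A$ and }kv=0.\tag{4}$$

## 5. Prescribing the characteristic function

**Proposition 8.** *Assume $d\ge2$ and $g_c\le1$. Let $v_1,\dots,v_q\in W$ be free at times $t_1\le\dots\le t_q$. Suppose that no proper $M$-invariant subspace of $W$ contains all of them.*

*If $g_c=1$, let $\xi$ and $\psi$ be nonzero right and left null vectors of $I-M_c$. In that case assume also that, for some index $i$ and real row $\ell$,*
$$\mu v_i\ell\in\mathfrak L_{t_i},\qquad \psi v_i\ne0,\qquad \ell\xi\neq0.\tag{5}$$

*Let $F$ be a real polynomial with $F(0)=1$. Assume that $F(1)\det(I-M_c)>0$ if $g_c=0$, and that $F$ has a simple zero at 1 if $g_c=1$.*

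*Then there is a real polynomial $\omega$ such that $Fe^\omega$ is a uniform limit on $\Delta$ of functions $D_c$ belonging to smooth gains.*

*Proof.* All factors below have the form $I+v_jk$, so they preserve $W$. Linear functionals on $W$ extend to $\mathbb R^n$. We may therefore compute in $W$ and write $M$ for $M_c$. Choose one $N$ for which (4) holds for all $v_j$. If $g_c=0$, choose any $i$ and put $\ell=0$. Write $v=v_i$.

For a tuple $\mathbf k=(k_j)_{j\ne i}$ of rows with $k_jv_j=0$, set
$$S_j=I+v_jk_j,\qquad Q(\mathbf k)=S_{i-1}\cdots S_1\,M\,S_q\cdots S_{i+1}.$$
All these matrices are invertible.

**Step 1. For some real $\mathbf k$, the vector $v$ is cyclic for $Q(\mathbf k)$.**

Choose a real $\mathbf k$ maximising the dimension $l$ of $U=\operatorname{span}\{v,Qv,Q^2v,\dots\}$, where $Q=Q(\mathbf k)$. Then $QU=U$. Suppose $l<d$. For $j\ne i$, write $Q=L_jS_jH_j$, where $H_j$ is the product of the factors to the right of $S_j$.

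Suppose first that $v_j\in H_jU$ for every $j\ne i$. Then $S_jH_jU=H_jU$ for every such $j$. Reading the product from right to left, we get $H_jU=U$ for $j>i$, then $H_jU=MU$ for $j<i$, and finally $QU=MU$. So $U$ is $M$-invariant and contains every $v_j$, contrary to the hypothesis.

Hence $v_j\notin H_jU$ for some $j\ne i$. The vectors $v_j,H_jv,\dots,H_jQ^{l-1}v$ are then linearly independent. Choose a real row $k'$ that equals 1 on the last of them and 0 on the others. Replacing $k_j$ by $k_j+k'$ replaces $Q$ by $Q'=Q+L_jv_jk'H_j$, and
$$Q'^{\,\nu}v=Q^\nu v\quad(0\le\nu<l),\qquad Q'^{\,l}v=Q^lv+L_jv_j .$$
But $L_jv_j=L_jS_jv_j\notin L_jS_jH_jU=U$. This contradicts maximality. Thus $l=d$, and we fix this $\mathbf k$.

**Step 2. A preliminary feedback.**

The determinant of $[v,Q(s\mathbf k)v,\dots,Q(s\mathbf k)^{d-1}v]$ is a polynomial in $s$ that is nonzero at $s=1$. It therefore has no zeros in some punctured complex neighbourhood of 0. For small $\sigma>0$, it follows that $v$ is cyclic for $Q(\sigma\mu(z)^N\mathbf k)$ at every $z\in\Delta\setminus\{1\}$.

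Fix such a $\sigma$. For $c\in\mathbb R$, put
$$Q_1(z)=e^{c\mu(z)v\ell}\,Q(\sigma\mu(z)^N\mathbf k),\qquad D_1(z)=\det(I-zQ_1(z)).$$
The exponential factor changes $Q$ by a matrix with range in $\mathbb Cv$. So $v$ is cyclic for $Q_1(z)$ at every $z\in\Delta\setminus\{1\}$. Also $D_1(0)=1$ and $Q_1(1)=M$.

If $g_c=1$, then $\operatorname{adj}(I-M)=\alpha\xi\psi$ with $\alpha\ne0$. Using $\mu'(1)=-1/\varepsilon$ and $M\xi=\xi$, Jacobi's formula gives
$$D_1'(1)=D_1'(1)\big|_{c=0}+\frac{c\,\alpha}{\varepsilon}(\psi v)(\ell\xi).$$
By (5), we can choose $c$ so that $D_1'(1)=F'(1)$. If $g_c=0$, take $c=0$. In both cases $D_1/F$ is holomorphic near $z=1$ and positive at 1.

**Step 3. A linear equation for the last factor.**

For any row $k$, the rank-one determinant formula gives
$$\det\big(I-z(I+vk)Q_1\big)=D_1-z\,kw,\qquad w=Q_1\operatorname{adj}(I-zQ_1)\,v.\tag{6}$$

We claim that $w(z)\notin\mathbb Cv$ for $z\in\Delta\setminus\{1\}$. Suppose $w=\beta v$ at such a point. The matrix $Q_1\operatorname{adj}(I-zQ_1)$ commutes with $Q_1$, and $v$ is cyclic, so this matrix equals $\beta I$. Multiplying by $I-zQ_1$ gives
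$$D_1Q_1=\beta(I-zQ_1).$$
A cyclic matrix of size $d\ge2$ is not scalar, so $\beta=0$. Since $Q_1$ is invertible, $\operatorname{adj}(I-zQ_1)=0$, which means $\dim\ker(I-zQ_1)\ge2$. This is impossible for a cyclic matrix, and the claim follows.

Let $k^1,\dots,k^{d-1}$ be a real basis of the rows annihilating $v$. By the claim, the functions $k^jw\in\mathcal A$ have no common zero except possibly 1. Let $N'\ge0$ be the least of their orders at 1. Then the functions $k^jw/\mu^{N'}$ have no common zero in $\Delta$.

The maximal ideals of the disc algebra are given by points of the closed disc. So there are functions $a_j$ in the disc algebra with
$$\sum_j a_j\,k^jw=\mu^{N'}.$$
Replacing $a_j(z)$ by $\frac12\big(a_j(z)+\overline{a_j(\bar z)}\big)$, we may assume $a_j\in\mathcal A$.

By Hermite interpolation, choose a real polynomial $\omega$ with
$$\omega(0)=0,\qquad \omega-\log(D_1/F)=O\big((z-1)^{N+N'}\big)\quad\text{as }z\to1.$$
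Then
$$\phi=\frac{D_1-Fe^\omega}{z\,\mu^{N+N'}}$$
belongs to $\mathcal A$. For $k=\mu^N\phi\sum_ja_jk^j$, the determinant (6) equals $Fe^\omega$.

**Step 4. Realisation.**

Now let $S_j=I+\sigma\mu^Nv_jk_j$ for $j\ne i$, and put
$$G=S_q\cdots S_{i+1}\,(I+vk)\,e^{c\mu v\ell}\,S_{i-1}\cdots S_1 .$$
By (4), (5) and Lemma 6(a), $G\in\mathcal R(0,T)$. The matrix $GM$ is conjugate to $(I+vk)Q_1$, so $\det(I-zGM)=Fe^\omega$. Approximating $G$ by matrices $G_K$ finishes the proof. ∎

## 6. State feedback: proofs of Theorems 1 and 2

Let $y=x$, so that $\hat C(t)$ is invertible. By Lemma 6(c), $\mu v\ell\in\mathfrak L_t$ for every $v$ in the range of $\hat B(t)$ and every real row $\ell$. By Lemma 7, every such $v\ne0$ is free at time $t$.

Choose finitely many of these vectors that span the sum of all the ranges, and order them by time. They lie in no proper $M$-invariant subspace of $W$. If $g_c=1$, then $\ker\psi$ is such a subspace, so $\psi v_i\ne0$ for some $i$. Then (5) holds for any $\ell$ with $\ell\xi\ne0$. Thus Proposition 8 applies whenever $d\ge2$ and $g_c\le1$.

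**Proof of Theorem 1.** Here $D=D_c$. Take $F(z)=\prod_{\lambda\in\Lambda}(1-\lambda z)$. Admissibility of $\Lambda$ gives the conditions on $F$ in Proposition 8. The zeros of $Fe^\omega$ are the numbers $1/\lambda$, and they all lie in the interior of $\Delta$. Rouché's theorem and Lemma 5 give the result. ∎

**Proof of Theorem 2.** Suppose a stabilising gain exists. Then $D_c(z)\det(I-zM_u)$ has no zero in $|z|\le1$, except possibly a simple zero at 1. If $g_c\ge1$, then (3) forces (a). If $g_c=0$, then $D_c$ has no zero on $[0,1]$, so $\det(I-M_c)>0$. This gives (b), apart from the extra bound for $d=1$.

Conversely, assume (a) or (b). If $d=0$, take $K=0$. If $d\ge2$, apply Proposition 8 with $F=1-z$ in case (a) and $F=1$ in case (b). By Rouché's theorem, some smooth gain makes $D_c$ have exactly one zero in $\Delta$ in case (a), and none in case (b). In case (a) that zero is 1, by (3). So the gain is stabilising.

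It remains to treat $d=1$. By (2),
$$D_c(z)=1-M_c\,z\,e^{-c\mu(z)},\qquad c=\int_0^T\operatorname{tr}(BK)\,dt,$$
and smooth gains realise every real $c$. If $-1<M_c\le1$, take $K=0$. So let $M_c=-e^\gamma$ with $\gamma\ge0$, and put $a=(1+R)/(1-R)$. We must show that $D_c$ can be made zero-free on $|z|\le1$ exactly when $\gamma<2a$.

Write $D_c=1+H$ and $\kappa=c/(1+R)$. For $z=e^{\mathrm i\theta}$ with $|\theta|\le\pi$, we have $\mu=(1-e^{\mathrm i\varphi})/(1+R)$, where $\tan(\varphi/2)=a\tan(\theta/2)$. Hence
$$H=\exp\big(\gamma-\kappa(1-\cos\varphi)+\mathrm i(\theta+\kappa\sin\varphi)\big).$$
The necessary condition $D_c(-1)>0$ says that $2\kappa>\gamma$, which we now assume. Then $|H|\ge1$ exactly on an arc $|\theta|\le\theta_0<\pi$, determined by $\kappa(1-\cos\varphi_0)=\gamma$. Equality $|H|=1$ holds only at the endpoints. There $H=e^{\pm\mathrm i\Theta}$, with $\Theta=\theta_0+\kappa\sin\varphi_0\ge0$.

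So $D_c$ vanishes on the unit circle exactly when $\Theta$ is an odd multiple of $\pi$. Otherwise write $\Theta=\Theta'+2\pi j$ with $|\Theta'|<\pi$.

* On the arc, $D_c=H(1+1/H)$ with $\operatorname{Re}(1+1/H)>0$. The argument of $D_c$ changes by $2\Theta-\Theta'$.
* Off the arc, $\operatorname{Re}D_c>0$. The argument changes by $-\Theta'$.

Thus $D_c$ has $2j$ zeros in the unit disc. It is zero-free on $|z|\le1$ exactly when $\Theta<\pi$.

If $\gamma=0$, then $\Theta=0$ and every $\kappa>0$ works. If $\gamma>0$, then $\theta_0$ ranges over $(0,\pi)$ as $\kappa$ ranges over $(\gamma/2,\infty)$, and $\Theta=\theta_0+(\gamma/a)\cot(\theta_0/2)$. With $s=(\pi-\theta_0)/2\in(0,\pi/2)$, the inequality $\Theta<\pi$ becomes
$$\gamma<2a\,s\cot s .$$
It has a solution exactly when $\gamma<2a=2(2-\varepsilon)/\varepsilon$. ∎

## 7. Output feedback: proof of Theorem 3

The next lemma shows that two large impulses at nearby times can replace a measurement of the derivative of an output.

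**Lemma 9.** *Let a real column $v(t)$ and real rows $\ell(t),k(t)$ be smooth on an open interval $J\subset(0,T)$, with $\ell v=1$ and $kv=0$. Suppose that $\mu v\ell\in\mathfrak L_t$ and $\mu^N\mathcal A\,vk\subset\mathfrak L_t$ for all $t\in J$. Then*
$$\mu^{N+1}\mathcal A\;v\,\dot k\,(I-v\ell)\subset\mathfrak L_t\qquad\text{for all }t\in J.$$

*Proof.* Fix $t$ and put $X=vk$. For small $\tau>0$, let $\beta_\tau=k(t+\tau)v(t)/\tau$. Then $\beta_\tau\to\beta=\dot k(t)v(t)$ as $\tau\to0$.

For $a\in\mu^N\mathcal A$ of small norm, put $a'=-a/(1+a\beta_\tau)\in\mu^N\mathcal A$. Since $aa'\beta_\tau=-a-a'$, we have
$$\Big(I+\frac a\tau X(t+\tau)\Big)\Big(I+\frac{a'}\tau X(t)\Big)
=I+a\,v(t+\tau)\frac{k(t+\tau)-k(t)}\tau-a'\,\frac{v(t+\tau)-v(t)}\tau\,k(t).$$
By Lemma 6(a), this product lies in $\mathcal R(t,t+2\tau)$. Letting $\tau\to0$ gives
$$I+a\,v\dot k+\frac a{1+a\beta}\,\dot vk\in\mathcal G_t .$$
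Take $a=s\mu^N/\nu$ with $s\in\mathbb R$, and let $\nu\to\infty$. Lemma 6(b) gives $\mu^N\dot X\in\mathfrak L_t$. Hence $\mathfrak L_t$ contains
$$[\mu v\ell,\mu^N\dot X]=\mu^{N+1}v\dot k(I-v\ell)+\mu^{N+1}(\ell\dot v)\,vk .$$
The last term lies in $\mathfrak L_t$ by hypothesis, so the first term on the right does too. Since $\dot k(I-v\ell)v=0$, Lemma 7 finishes the proof. ∎

**Proposition 10.** *Let $n\ge2$ and $g\le1$. Let $v(t)$ be a column of $\hat B(t)$, and let $c_1(t),c_2(t)$ be rows of $\hat C(t)$. Where $c_1v\neq0$, define*
$$\ell=\frac{c_1}{c_1v},\qquad k_1=c_2(I-v\ell),\qquad k_{j+1}=\dot k_j(I-v\ell).$$
*Suppose that the following hold at some $t_0\in(0,T)$:*

1. *$c_1v\ne0$;*
2. *$v,\dot v,\dots,v^{(n-1)}$ are linearly independent;*
3. *$k_1,\dots,k_{n-1}$ are linearly independent;*
4. *if $g=1$, then $\psi v\ne0$ and $c_1\xi\ne0$, where $\xi$ and $\psi$ are right and left null vectors of $I-M$.*

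*Then the spectrum is assignable.*

*Proof.* Conditions 1 and 3 hold on an open interval $J$ containing $t_0$. The rows $\ell$ and $k_1$ are linear combinations of $c_1$ and $c_2$. So $\mu v\ell$ and $\mu vk_1$ lie in $\mathfrak L_t$ for $t\in J$, by Lemma 6(c).

Lemmas 7 and 9 give $\mu^j\mathcal A\,vk_j\subset\mathfrak L_t$ for all $j\ge1$ and $t\in J$. By condition 3, the rows $k_1,\dots,k_{n-1}$ span the annihilator of $v$. Hence $v(t)$ is free at each time $t\in J$, with $N=n-1$.

By condition 2, finitely many of the vectors $v(t)$, $t\in J$, span $\mathbb R^n$. In particular $W=\mathbb R^n$. Include $v(t_0)$ among these vectors, so that condition 4 gives (5). Now apply Proposition 8 and conclude as in the proof of Theorem 1. ∎

**Proof of Theorem 3(a).** Suppose first that $p\ge2$. Conditions 1–4 involve only the $(n-1)$-jets of $v,c_1,c_2$ at a fixed $t_0$. Given condition 1, condition 3 says that the matrix with rows $k_1,\dots,k_{n-1},c_1$ has nonzero determinant. After clearing powers of $c_1v$, each condition is therefore the nonvanishing of a polynomial in these jets.

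None of these polynomials is identically zero. This is clear for conditions 1, 2 and 4. For condition 3, take $v=e_n$, $c_1=e_n^{\mathsf T}$ and $c_2=(1,t,\dots,t^{n-2},0)$. So all four conditions hold on an open dense set of jets.

The matrix $\Phi$ does not depend on $(b,h)$. Hence the map from $(b,h)$ to the jets of $(\hat B,\hat C)$ at $t_0$ is linear and continuous. It is also surjective. Indeed, in flow-box coordinates with $x_*(t)=(t,0,\dots,0)$, we can prescribe $b$ freely along the orbit near $x_*(t_0)$. In the same coordinates, the function
$$\int_{t_0}^{x_1}\gamma_1(s)\,ds+\sum_{j\ge2}\gamma_j(x_1)x_j$$
has the arbitrarily prescribed gradient $\gamma(t)$ along the orbit. The preimage of an open dense set under a continuous linear surjection onto a finite-dimensional space is open and dense. This proves the case $p\ge2$.

If $p=1$, then $m\ge2$. Replace $(A,B,C,K)(t)$ by $(A^{\mathsf T},C^{\mathsf T},B^{\mathsf T},K^{\mathsf T})(T-t)$. This transposes $P(\mu)$, leaves $D$ unchanged, and exchanges $m$ and $p$. Proposition 10 concerns only the linearisation, and the jets of the new coefficients can again be prescribed freely. The same argument therefore applies. ∎

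**Proof of Theorem 3(b).** Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$, and let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. Since $n-1\ge2$, there is a smooth vector field $f_1$ on $\mathbf 1^\perp$ with a hyperbolic periodic orbit. For $\sigma>0$, the same curve is a hyperbolic periodic orbit of
$$f_0(x)=\mathbf 1\mathbf 1^{\mathsf T}x+\sigma f_1(\Pi x).$$
Fix $\sigma$ so small that all entries of $A(t)=\mathbf 1\mathbf 1^{\mathsf T}+O(\sigma)$ are positive.

Let $(b,h)$ be $C^2$-close to $(e_1,x_1)$ near the orbit. Let $Z(t)$ be the matrix with first column $B$ and $j$-th column $e_j-B(Ce_j)/(CB)$ for $j\ge2$. It is periodic and $C^1$-close to $I$. Moreover $Z^{-1}B=e_1$ and $CZ=(CB)e_1^{\mathsf T}$. The substitution $x=Z\tilde x$ turns $A-\mu BKC$ into
$$\tilde A-\mu K\,(CB)\,e_1e_1^{\mathsf T},\qquad \tilde A=Z^{-1}AZ-Z^{-1}\dot Z,$$
and all entries of $\tilde A$ are still positive.

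The feedback changes only the $(1,1)$ entry. For real $\mu$, the monodromy matrix in these coordinates is therefore entrywise nonnegative. Its $(2,2)$ entry is at least $\lambda_0=\exp\int_0^T\tilde a_{22}\,dt>1$.

By the Perron–Frobenius theorem, the spectral radius $\varrho(\mu)$ of $P(\mu)$ is an eigenvalue, and $\varrho(\mu)\ge\lambda_0$. The continuous function $z\varrho(\mu(z))$ equals 0 at $z=0$ and is at least 1 at $z=1/\lambda_0$. So $D$ has a zero in $(0,1/\lambda_0]$. By Lemma 5, there is a real multiplier at least $\lambda_0$, for every gain and every $\varepsilon$. ∎

## 8. One explicit gain for all ε: proof of Theorem 4

Write $b_0=B(0)$. The pair $(M,Mb_0)$ is controllable, so the row $k$ exists by pole placement. Since $\det(I-b_0k)=0$, we have $kb_0=1$.

Let $P_\delta(\mu)$ be the monodromy matrix for the impulse gain. As $\delta\to0$,
$$P_\delta(\mu)\to P_0(\mu):=Me^{-c\mu b_0k}=M\big(I-(1-e^{-c\mu})b_0k\big),$$
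locally uniformly in $\mu\in\mathbb C$.

Put $E_\delta(z,\mu)=\det(I-zP_\delta(\mu))$ and $\chi(z)=\det(I-zM)$. The determinant $\det(I-zM(I-sb_0k))$ is affine in $s$. It equals $\chi(z)$ at $s=0$ and 1 at $s=1$. Hence
$$E_0(z,\mu)=1-e^{-c\mu}\big(1-\chi(z)\big).$$
Since $E_\delta(z,0)=E_0(z,0)$, the Schwarz lemma gives
$$|E_\delta-E_0|\le o(1)\,|\mu|\quad\text{as }\delta\to0,\text{ uniformly for }|z|\le1,\ |\mu|\le2.\tag{7}$$

Now let $|z|\le1$, $w=1-z$ and $\mu=\mu(z)=w/(\varepsilon+Rw)$. Note that $|w|^2\le2\operatorname{Re}w\le4$. For every $\varepsilon\in(0,1]$,
$$|w|\le2|\mu|,\qquad|\mu|^2\le2\operatorname{Re}\mu,\qquad \operatorname{Re}w\le2\operatorname{Re}\mu.\tag{8}$$
The first inequality holds because $|\varepsilon+Rw|\le2$. For the others, write
$$\operatorname{Re}\mu=\frac{\varepsilon\operatorname{Re}w+R|w|^2}{|\varepsilon+Rw|^2}.$$
The numerator is at least $|w|^2/2$, which gives the second. It is also at least $\frac12(\operatorname{Re}w)(\varepsilon+R|w|^2)$, and $\varepsilon+R|w|^2\ge|\varepsilon+Rw|^2$ by convexity. This gives the third. In particular, $\operatorname{Re}\mu\ge0$ and $|\mu|\le2$.

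The real polynomial $\chi$ vanishes at 1, because the orbit is autonomous and nonconstant. Hence $|1-\chi|^2=1+O(\operatorname{Re}w)+O(|w|^2)$. So there is a constant $L$, depending only on $M$, such that
$$|\chi(z)|\le L|w|,\qquad |1-\chi(z)|\le1+L\operatorname{Re}w\qquad(|z|\le1).$$

Fix $c>4L$. If $c|\mu|\le\frac12$, then $|1-e^{-c\mu}|\ge c|\mu|/2$, and (8) gives
$$|E_0|\ge(c/2-2L)|\mu| .$$
If $c|\mu|\ge\frac12$, then (8) gives
$$|e^{-c\mu}(1-\chi)|\le e^{-(c-2L)\operatorname{Re}\mu}\le e^{-(c-2L)/(8c^2)}<1 .$$
Together these estimates show that $|E_0(z,\mu(z))|\ge\gamma|\mu(z)|$, with $\gamma>0$ independent of $z$ and $\varepsilon$.

By (7) and (8), there is $\delta_0>0$, independent of $\varepsilon$, such that for $0<\delta<\delta_0$,
$$|D(z)|\ge\tfrac\gamma2|\mu(z)|\ge\tfrac\gamma4|1-z|\qquad(|z|\le1).$$
So $z=1$ is the only zero of $D$ in the closed unit disc, and it is simple. By Lemma 5, the gain is stabilising. ∎
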